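\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\epsilon{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Lone}{\mathsf{Lone}}
\newcommand{\None}{\mathsf{None}}
\newcommand{\Wgt}{\mathsf{Wgt}}
\newcommand{\MTF}{\mathrm{MTF}}

\begin{document}
\title[The exact modulus of continuity for polymers]{The exact modulus of continuity for polymers and their weights in last passage percolation}
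\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaled geodesics in Poissonian last passage percolation, or {\em polymers}, converge to the geodesic of the directed landscape. Hammond and Sarkar proved that the limit has modulus of continuity of order at most $h^{2/3}(\log h^{-1})^{1/3}$, and predicted a matching lower bound. We prove the exact analogue of L\'evy's theorem: almost surely, the largest displacement over a time interval of length $h$ is asymptotic to $(2h^2\log h^{-1})^{1/3}$. More generally, the normalized increments of position and weight fill out an explicit compact planar set, and we compute the Hausdorff dimension of the times at which increments of a given size occur. This answers two questions of Dauvergne, Sarkar and Vir\'ag. We also find the exact constants, $(5/32)^{1/3}$ and $(3/2)^{2/3}$, in the theorems of Hammond and Sarkar on short polymers and on the vertical weight profile.
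\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Optimal paths in the planar models of the Kardar--Parisi--Zhang class \cite{KPZ} are expected to share two exponents. Over a distance $n$, the energy of such a path fluctuates by $n^{1/3}$ and its position by $n^{2/3}$. For Poissonian last passage percolation these are theorems of Baik, Deift and Johansson \cite{BDJ} and of Johansson \cite{Jo}. After scaling, a typical piece of path with lifetime $h$ is therefore displaced by about $h^{2/3}$.

The most extreme pieces are displaced further. Hammond and Sarkar \cite{HS} showed that the excess is at most a factor of order $(\log h^{-1})^{1/3}$. For Brownian motion, L\'evy's theorem gives the largest increment exactly, as $(2h\log h^{-1})^{1/2}$. The purpose of this article is to prove the corresponding theorem for polymers. Two things are needed: the precise cost of a large increment, and a substitute for independence of increments, which a globally optimized path does not have.

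\subsection{Model definition and main results}
Take a Poisson process of rate one in $\R^2$. For coordinatewise ordered points $u$ and $v$, let $X_u^v$ be the largest number of Poisson points, other than $v$, on an increasing piecewise affine path from $u$ to $v$ that turns only at Poisson points. We give the point $(nt+n^{2/3}x,\,nt-n^{2/3}x)$ the scaled coordinates $(x,t)$. A maximizing path, written in these coordinates as a function of the time $t$, is a {\em polymer}. If $u$ and $v$ have scaled coordinates $(x,s)$ and $(y,t)$, the {\em weight} of the polymer is
\[
\cL_n(x,s;y,t)=n^{-1/3}\big(X_u^v-2n(t-s)\big).
\]

\subsubsection{The limiting polymer}
Dauvergne and Vir\'ag \cite{DV} proved that $\cL_n$ converges to the directed landscape $\cL$ of \cite{DOV}. The leftmost and rightmost polymers from $(0,0)$ to $(0,1)$ both converge to the almost surely unique $\cL$-geodesic $\pi:[0,1]\to\R$ between these points. Thus every weak limit in \cite[Theorem 1.1]{HS} has the law of $\pi$. Here is our main result.

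\begin{theorem}\label{t:levy}
Almost surely,
\[
\lim_{h\searrow0}\ \sup_{0\le t\le 1-h}\ \frac{|\pi(t+h)-\pi(t)|}{h^{2/3}(\log h^{-1})^{1/3}}\ =\ 2^{1/3}.
\]
\end{theorem}

\subsubsection{Position and weight together}
Let $W(t)=\cL(0,0;\pi(t),t)$, with $W(0)=0$, be the weight gathered by $\pi$ up to time $t$. Throughout the article,
\[
\lambda=\log h^{-1},\qquad \xi=\xi(h)=h^{2/3}\lambda^{1/3},\qquad \zeta=\zeta(h)=h^{1/3}\lambda^{2/3},
\]
so that $\xi^2/h=\zeta$ and $\zeta^2=\lambda\xi$. The normalized increment at time $t$ is
\[
Z_h(t)=\Big(\frac{\pi(t+h)-\pi(t)}{\xi},\ \frac{W(t+h)-W(t)}{\zeta}\Big).
\]
Define $I:\R^2\to[0,\infty]$ by setting $I(a,w)=\infty$ if $w<-a^2$, and otherwise
\begin{equation}\label{e:I}
I(a,w)=\tfrac43r^3+\tfrac23\big(|a|-r\big)_+^2\big(|a|+2r\big),\qquad\text{where } r=\sqrt{w+a^2}.
\end{equation}
This function is continuous where it is finite, has compact sublevel sets, and satisfies $I(ca,c^2w)=c^3I(a,w)$ for $c>0$. Theorem \ref{t:levy} is a projection of the next result.

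\begin{theorem}\label{t:set}
Almost surely, for all $0\le t_1<t_2\le1$, the set $\{Z_h(t):t_1\le t\le t_2-h\}$ converges in the Hausdorff metric to $\{I\le1\}$ as $h\searrow0$.
\end{theorem}

The other projection shows that the weight can fall faster than it can rise.

\begin{corollary}\label{c:weight}
Almost surely,
\[
\lim_{h\searrow0}\max_{t}\frac{W(t+h)-W(t)}{\zeta(h)}=\Big(\frac34\Big)^{2/3},\qquad
\lim_{h\searrow0}\min_{t}\frac{W(t+h)-W(t)}{\zeta(h)}=-\frac{(9+6\sqrt3)^{1/3}}{2}.
\]
\end{corollary}

Away from their endpoints, no geodesics are exceptional.

\begin{corollary}\label{c:all}
Almost surely, the conclusion of Theorem \ref{t:set} holds for every $\cL$-geodesic and every interval $[t_1,t_2]$ in the interior of its lifetime.
\end{corollary}

\subsubsection{Fast times}
For $t\in(0,1)$, let $\Lambda(t)$ be the set of limit points of $Z_h(t)$ as $h\searrow0$. The next theorem is the counterpart of the theorem of Orey and Taylor \cite{OT} for Brownian motion. We write $\dim$ for Hausdorff dimension.

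\begin{theorem}\label{t:fast}
Almost surely, for every open $U\subset\R^2$ with $\inf_UI<1$,
\[
\dim\{t\in(0,1):\Lambda(t)\cap U\ne\emptyset\}=1-\inf_UI.
\]
In particular, almost surely, for every $\alpha\in(0,2^{1/3})$,
\[
\dim\Big\{t\in(0,1):\limsup_{h\searrow0}\frac{|\pi(t+h)-\pi(t)|}{\xi(h)}\ge\alpha\Big\}=1-\frac{\alpha^3}2.
\]
\end{theorem}

\subsubsection{Short polymers and the weight profile}
Theorems 1.2 and 1.3 of \cite{HS} determine two further quantities up to constant factors. We identify both constants. The {\em transversal fluctuation} of a polymer is its greatest horizontal distance from the segment that joins its endpoints. Fix $\psi>0$. Call a pair of points $(x,s),(y,t)\in[-1,1]\times[0,1]$ {\em admissible} if $0<t-s\le h$ and $|x-y|\le\psi(t-s)$. Let $\MTF_n(h)$ be the supremum of the transversal fluctuations of polymers with admissible endpoints.

\begin{theorem}\label{t:mtf}
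For all $\psi,\epsilon>0$,
\[
\lim_{h\searrow0}\ \liminf_{n\to\infty}\ \P\Big(\big|\xi(h)^{-1}\MTF_n(h)-(5/32)^{1/3}\big|<\epsilon\Big)=1.
\]
\end{theorem}

The limit of the vertical weight profile studied in \cite{HS} is $\Wgt(t)=\cL(0,0;0,t)$.

\begin{theorem}\label{t:profile}
Almost surely,
\[
\lim_{h\searrow0}\ \sup_{1\le t\le2-h}\frac{|\Wgt(t+h)-\Wgt(t)|}{\zeta(h)}=\Big(\frac32\Big)^{2/3}.
\]
\end{theorem}

Theorems \ref{t:levy}, \ref{t:set} and \ref{t:fast} rest on two propositions. The first bounds the probability of a large increment at a given time.

\begin{proposition}\label{p:upper}
Let $A\subset\R^2$ be closed, $\theta<\inf_AI$ and $\delta\in(0,1)$. For all small $h$, and all $t$ with $\min\{t,1-t-h\}\ge h^{1-\delta}$,
\[
\P\big(Z_h(t)\in A\big)\le h^\theta .
\]
\end{proposition}

The second shows that large increments appear as soon as this bound permits.

\begin{proposition}\label{p:lower}
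Let $U\subset\R^2$ be open and $\inf_UI<\theta<1$. Let $h_k\searrow0$ be a geometric sequence. Let $J_k$ be deterministic intervals of length $h_k^{1-\theta}$ that lie, for large $k$, in a fixed compact subset of $(0,1)$. Almost surely, for all large $k$, there is $t\in J_k$ with $Z_{h_k}(t)\in U$.
\end{proposition}

\subsection{A few words about the proofs}
The pair $(\pi(t),\pi(t+h))$ maximizes a sum of three independent terms: the weight profile from the past, the weight across the strip $\R\times[t,t+h]$, and the profile from the future. The first term in \eqref{e:I} is the cost of a heavy path across the strip. The second is the cost of bending the two locally Brownian profiles so that this path is used. For a displacement $a>0$ the best compromise is $r=a/2$, and the total cost is $a^3/2$.

For the lower bound we do not prove that distant increments are nearly independent. We resample one thin strip. With probability about $h^{I(a,w)}$, the new strip contains an explicit heavy path that forces the desired increment, and the geodesic changes only near the strip. Starting from a landscape with no such increments, this can be done in many strips, and each time it yields a landscape whose increments of the desired type all lie near the chosen strip. These outcomes are almost disjoint, so the starting event is rare. This way of counting goes back to Kesten's pattern theorem \cite{Ke}.

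\subsection{Earlier work on polymer regularity}
Dauvergne, Ortmann and Vir\'ag \cite{DOV} proved the upper bound of \cite{HS} for $\pi$, with tail estimates for the random constant. Dauvergne, Sarkar and Vir\'ag \cite{DSV} described the environment around a point of $\pi$ and bounded the tails of the increments of $\pi$ and $W$. They proved that $\pi$ is not H\"older-$2/3$ and that $W$ is not H\"older-$1/3$. To our knowledge these were the best lower bounds available. Problems 1 and 2 of \cite{DSV} ask for a proof that $\xi$ and $\zeta$ are the true orders of the two moduli. Theorem \ref{t:levy} and Corollary \ref{c:weight} solve them.

Our principal input is the large deviation principle of Das, Dauvergne and Vir\'ag \cite{DDV}, which is also the source of the method of planting paths. Tassopoulos and Sarkar \cite{TS} recently used it, with upper tail asymptotics, to show that the small-scale displacement of $\pi$ has different limit laws at time zero and at an interior time. Their comparison is close in spirit to Proposition \ref{p:upper}. We need in addition to track the weight, and to work uniformly in $t$ at probabilities that are powers of $h$. The constant in Theorem \ref{t:profile} also occurs in the law of the iterated logarithm at a fixed time, proved by Das, Ghosal and Lin \cite{DGL}.

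\subsection{Organization}
Section \ref{s:inputs} records the results that we quote, and Section \ref{s:tools} proves three geometric lemmas. The remaining sections prove, in order:
\begin{itemize}
\item the upper bound, Proposition \ref{p:upper};
\item Theorems \ref{t:levy}, \ref{t:set} and \ref{t:fast} and the corollaries, assuming Proposition \ref{p:lower};
\item Theorems \ref{t:mtf} and \ref{t:profile};
\item and the lower bound, Proposition \ref{p:lower}.
\end{itemize}

\section{Scalings and estimates for the directed landscape}\label{s:inputs}

Positive constants $c$ and $C$ may change from line to line and may depend on fixed parameters. They do not depend on $h$ or on the time under consideration. Estimates that involve $h$ are asserted for all small $h$. A probability is {\em negligible} if it is $O(h^M)$ for every $M$. Brownian motions have variance two per unit length unless we say otherwise.

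The following facts are in \cite{DOV,DV}. The landscape $\cL$ is a random continuous function on $\R^4_\uparrow=\{(x,s;y,t):s<t\}$ that satisfies the composition law
\[
\cL(x,s;y,t)=\max_z\big(\cL(x,s;z,u)+\cL(z,u;y,t)\big),\qquad s<u<t.
\]
In particular it satisfies the reverse triangle inequality. A {\em geodesic} is a continuous path along which this inequality is always an equality. Restrictions of $\cL$ to time intervals with disjoint interiors are independent. For $q>0$, the function $q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)$ has the law of $\cL$. Put
\[
d(x,s;y,t)=-(x-y)^2/(t-s).
\]
The law of $\cL-d$ is invariant under translations, reflection of space, reversal of time, and the shears $(x,t)\mapsto(x+vt,t)$. So for fixed $s$ and $t$, the field $\cL-d$ is stationary in $(x,y)\in\R^2$.

\begin{theorem}[\cite{DV}]\label{t:conv}
There is a coupling in which $\cL_n\to\cL$ uniformly on compact subsets of $\R^4_\uparrow$, almost surely. Polymers between fixed endpoints converge in law, in the uniform norm, to the $\cL$-geodesic between these endpoints.
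\end{theorem}

\begin{theorem}\label{t:inputs}
The following estimates hold.
\begin{itemize}
\item[(a)] {\rm\cite[Corollary 10.7]{DOV}} There is a random $M$, with $\P(M>v)\le Ce^{-cv^{3/2}}$, such that $|(\cL-d)(x,s;y,t)|\le M\log^2(2+|x|+|y|)$ for all $x,y$ and all $-1\le s<t\le2$.
\item[(b)] {\rm\cite[Proposition 10.5]{DOV}} Almost surely, on each compact subset of $\R^4_\uparrow$, changing a spatial coordinate by $v>0$ changes $\cL$ by $O\big(\sqrt{v\log(1+1/v)}\big)$.
\item[(c)] {\rm\cite[Theorem 1.2]{DSV}} For $0\le s<t\le1$ and $v>0$,
\[
\P\big(|\pi(t)-\pi(s)|\ge v(t-s)^{2/3}\big)+\P\big(|W(t)-W(s)|\ge v^2(t-s)^{1/3}\big)\le Ce^{-cv^3}.
\]
\item[(d)] {\rm\cite[Proposition 12.3]{DOV}, \cite[Proposition 10.3]{DSV}} Almost surely, $Z_h(t)$ is bounded over $0<h\le1/2$ and $0\le t\le1-h$.
\item[(e)] {\rm\cite[Theorem 1.16]{BGH}, after \cite{Ha}} As $\epsilon\searrow0$, the probability that there are two disjoint geodesics from $[-\epsilon,\epsilon]\times\{0\}$ to $[-\epsilon,\epsilon]\times\{1\}$ is at most $\epsilon^{3/2-o(1)}$.
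\item[(f)] {\rm\cite[Theorem 2.6]{HS}} For $t\in(0,1]$, and for $v$ and $nt$ larger than an absolute constant, the probability that some polymer from $(0,0)$ to $(0,t)$ has transversal fluctuation at least $vt^{2/3}$ is at most $2e^{-cv^3}$.
\end{itemize}
\end{theorem}

\noindent{\bf Magnification.}
The {\em magnification} of $\cL$ about $(x_0,t_0)$ is
\[
e_h(x,s;y,t)=\zeta^{-1}\cL(x_0+\xi x,\,t_0+hs;\,x_0+\xi y,\,t_0+ht).
\]
Whatever the base point, it has the law of $\lambda^{-2/3}\cL(\lambda^{1/3}x,s;\lambda^{1/3}y,t)$. It belongs to the space $\mathcal E$ of continuous functions on $\R^4_\uparrow$ that satisfy the reverse triangle inequality. We give $\mathcal E$ the topology of uniform convergence on bounded sets.

An $H^1$ path is an absolutely continuous path $p$ with $\int p'^2<\infty$. A {\em planted measure} $\mu$ is a measure carried by the graphs of countably many $H^1$ paths, which has a density $\nu\ge0$ with respect to time along each graph, and for which $\int\sqrt\nu\,d\mu<\infty$. It defines
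\begin{equation}\label{e:planted}
e_\mu(x,s;y,t)=\sup_pV(p),\qquad V(p)=\mu(\text{graph of }p)-\int_s^tp'^2,
\end{equation}
where $p$ ranges over $H^1$ paths from $(x,s)$ to $(y,t)$. Set $\cJ(e_\mu)=\frac43\int\sqrt\nu\,d\mu$, and let $\cJ=\infty$ on the rest of $\mathcal E$. When a single path is planted, $\cJ(e_\mu)=\frac43\int\nu(t)^{3/2}dt$.

\begin{theorem}[{\cite[Theorem 1.1 and Sections 1.1 and 2]{DDV}}]\label{t:ldp}
The sublevel sets of $\cJ$ are compact and, for every Borel set $A\subset\mathcal E$,
\[
h^{\inf_{A^\circ}\cJ+o(1)}\le\P(e_h\in A)\le h^{\inf_{\bar A}\cJ-o(1)}.
\]
(The probability is negligible if $\inf_{\bar A}\cJ=\infty$.) Moreover, $\P(\sup|\pi|\ge v)=\exp\{-(\frac{32}3+o(1))v^3\}$ as $v\to\infty$.
\end{theorem}

Suppose that $\cJ(e)<\infty$, and let $z_0,\dots,z_k$ be points whose times increase and span an interval of length at most one. Then \eqref{e:planted} and H\"older's inequality give
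\begin{equation}\label{e:holder}
e\ge d\qquad\text{and}\qquad \cJ(e)\ge\frac43\Big(\sum_{i=1}^k(e-d)(z_{i-1};z_i)\Big)^{3/2}.
\end{equation}

\begin{lemma}\label{l:sheet}
Fix $T\ge1$ and put $\cR(x,y)=(e_h-d)(x,0;y,T)$. Uniformly over unit squares $Q\subset\R^2$:
\begin{itemize}
\item[(a)] $\P(\sup_Q|\cR|\ge v)\le C\lambda h^{cv^{3/2}}$ for all $v>0$;
\item[(b)] $\P(\inf_Q\cR\le-v)$ is negligible for each fixed $v>0$.
\end{itemize}
Moreover, there is $C_1=C_1(T)$ such that, with probability at least $1-h^2$,
\begin{equation}\label{e:global}
\cR(x,y)\le C_1(1+\xi|x|+\xi|y|)\qquad\text{for all }x,y\in\R.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
The field $\cR$ is stationary. In law, it is $\lambda^{-2/3}T^{1/3}(\cL-d)(\cdot,0;\cdot,1)$ with its arguments multiplied by $\lambda^{1/3}T^{-2/3}$. So (a) follows by applying Theorem \ref{t:inputs}(a) to $O(\lambda^{2/3})$ unit squares. The event in (b) is a closed set on which $\cJ=\infty$, by \eqref{e:holder}. For \eqref{e:global}, the region where $k\le1+\xi|x|+\xi|y|<k+1$ is covered by $Ck^2\xi^{-2}$ unit squares. Apply (a) with $v=C_1k$ and sum over $k\ge1$. \qed

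\begin{lemma}\label{l:brown}
Let $b\ge1$ and $q\in(1,\infty)$. For all $t>0$ and $x_0\in\R$, the process
\[
u\mapsto\cL(0,0;x_0+u,t)-\cL(0,0;x_0,t),\qquad|u|\le bt^{2/3},
\]
has a density with respect to two-sided Brownian motion whose $L^q$ norm is at most $C\exp\{Cx_0^2t^{-4/3}\}$, where $C=C(b,q)$. The same holds for the increments of $\cL(\cdot,1-t;0,1)$.
\end{lemma}

\noindent{\bf Proof.}
By scaling, take $t=1$. The increments of $\cL(0,0;\cdot,1)$ on $[0,2b]$ have a bounded density with respect to Brownian motion, by \cite[Corollary 1.3]{Da}, which sharpens \cite{CHH}. By stationarity of $\cL-d$, the increments on $[x_0-b,x_0+b]$ are obtained from these by adding the drift $-2(x_0-b)$. The Cameron--Martin density of this drift has $L^q$ norm $\exp\{2b(q-1)(x_0-b)^2\}$. The last claim follows by time reversal. \qed

\section{Basic tools}\label{s:tools}
The three lemmas of this section will be used in Section \ref{s:lower} to control the resampling of a strip.

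\subsection{Spatial mixing}
The first is a variant of the mixing estimate of Himwich and Parekh \cite[Proposition 3.3]{HP}. We include a proof of the form that we need.

\begin{lemma}\label{l:mix}
For $T\ge1$ there is $D'>0$ with the following property. Let $R>0$, and consider the values $e_h(x,s;y,t)$ with $0\le s<t\le T$. Suppose that the event $\mathsf A$ is determined by those with $|x|,|y|\le R$, and the event $\mathsf B$ by those with $x,y\ge R+D'$ or $x,y\le-R-D'$. Then $\P(\mathsf A\cap\mathsf B)\le\P(\mathsf A)\P(\mathsf B)+h^2$.
\end{lemma}

\noindent{\bf Proof.}
Take independent Poisson processes $P'$ and $P''$. Let $P$ agree with $P'$ in the scaled region $|x|<(R+D'/2)\xi$, and with $P''$ outside it. Consider the leftmost polymers from $(x,0)$ to $(x,Th)$, for $x=\pm(R+D'/4)\xi$ in $P$ and in $P'$, and for $x=\pm(R+3D'/4)\xi$ in $P$ and in $P''$. Call these eight paths barriers. If $D'$ is large, then Theorem \ref{t:inputs}(f) shows that, for all large $n$, every barrier has transversal fluctuation less than $D'\xi/4$ with probability at least $1-h^2$.

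An excursion of a path beyond a barrier may be replaced by a piece of the barrier without loss of weight. So on this event, the weights in $P$ with the endpoints relevant to $\mathsf A$ equal those in $P'$, and the weights with the endpoints relevant to $\mathsf B$ equal those in $P''$. These equalities form a closed condition on the three arrays of weights at rational points. Take a subsequential limit in law of the arrays. By Theorem \ref{t:conv}, we obtain three landscapes, the last two independent, for which the same equalities hold with probability at least $1-h^2$. \qed

\subsection{Nearly optimal paths coalesce with the geodesic}\label{ss:reg}
For $\delta\in(0,1/4)$ and $b,m\in\N$, let $\Reg=\Reg(\delta,b,m)$ be the event that the following hold for all $\delta\le s\le t\le1-\delta$.
\begin{itemize}
\item[(R1)] If $\max\{|x|,|y|\}\ge b$, then $\cL(0,0;x,s)+\cL(y,t;0,1)\le W(1)-1-(x^2+y^2)/2$.
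\item[(R2)] On $[-b-1,b+1]$, the functions $\cL(0,0;\cdot,t)$ and $\cL(\cdot,t;0,1)$ have modulus of continuity at most $m\sqrt{v\log(1+1/v)}$.
\end{itemize}
By Theorem \ref{t:inputs}(a) and (b), almost surely $\Reg(\delta,b,m)$ occurs for some $b$ and $m$. The function $v\log(1+1/v)$ is increasing and concave, and is at most $\zeta^2$ at $v=\xi$. Hence the modulus in (R2) is at most $m\zeta(1+v/\xi)$.

The {\em deficit} of the point $(x,t)$ is
\[
\Delta_t(x)=W(1)-\cL(0,0;x,t)-\cL(x,t;0,1)\ \ge\ 0.
\]
It vanishes at $x=\pi(t)$. On $\Reg$, for $t\in[\delta,1-\delta]$, every $x$ with $\Delta_t(x)<1$ lies in $(-b,b)$. In the next two lemmas, $\delta$, $b$, $m$ and $\kappa\in(0,1/4)$ are fixed, and
\[
\beta=h^{-\kappa}\xi,\qquad\tau=h^{1-3\kappa}.
\]
The approach, which combines the rarity of twin peaks with the rarity of close disjoint geodesics, follows ideas in \cite{GH} and \cite{BGH}.

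\begin{lemma}\label{l:twin}
There is $c>0$ such that, for $t\in[\delta,1-\delta]$,
\[
\P\big(\Reg\cap\{\Delta_t(x)\le\lambda\zeta\text{ for some $x$ with }|x-\pi(t)|\ge\beta\}\big)\le h^c.
\]
\end{lemma}

\noindent{\bf Proof.}
On this event, the function $\cL(0,0;\cdot,t)+\cL(\cdot,t;0,1)$ on $[-b,b]$ comes within $\lambda\zeta$ of its maximum at distance at least $\beta$ from a maximizer. The two summands are independent. By Lemma \ref{l:brown} and the Cauchy--Schwarz inequality, it is enough to prove a bound $h^c$ for Brownian motion of variance four. Seen from its maximum, and after a change of sign and scale, this process has a square integrable density with respect to a two-sided Bessel-$3$ process $Y$ on the same interval \cite[Theorem 2.15]{DSV}. Since $\P(\inf_{u\ge\beta}Y(u)\le v)\le\E[v/Y(\beta)]\le Cv\beta^{-1/2}$, the Brownian probability is at most $C(\lambda\zeta\beta^{-1/2})^{1/2}=C\lambda^{3/4}h^{\kappa/4}$. \qed

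\begin{lemma}\label{l:coal}
There is $c>0$ such that, for each $t\in[2\delta,1-2\delta]$, the following holds on $\Reg$ outside an event of probability $h^c$. Whenever $\Delta_t(x)\le\lambda\zeta$, every geodesic from $(0,0)$ to $(x,t)$ agrees with $\pi$ on $[0,t-\tau]$, and every geodesic from $(x,t)$ to $(0,1)$ agrees with $\pi$ on $[t+\tau,1]$.
\end{lemma}

\noindent{\bf Proof.}
By symmetry we treat a geodesic $p$ from $(0,0)$ to $(x,t)$. If $p$ meets $\pi$ at some time, then it agrees with $\pi$ at all earlier times, because $\pi$ is unique. We must therefore exclude that $p$ and $\pi$ are disjoint during $[t-\tau,t]$.

Put $k=\lceil4/\kappa\rceil$ and $t_j=t-j\tau/k$ for $0\le j\le k$. The triangle inequality gives $\Delta_{t_j}(p(t_j))\le\Delta_t(x)$. By Lemma \ref{l:twin} and Theorem \ref{t:inputs}(c), we may thus assume that $|p(t_j)-\pi(t_j)|\le\beta$ and $|\pi(t_j)-\pi(t_{j-1})|\le\lambda\tau^{2/3}$ for all $j$. Let $x_j\in\beta\Z$ be nearest to $\pi(t_j)$. Since $|\pi(t)|\le b$ and $\beta\tau^{-2/3}=h^{\kappa+o(1)}$, the sequence $(x_j)$ belongs to a deterministic set of size at most $h^{-1-k\kappa-o(1)}$.

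If $p$ and $\pi$ are disjoint, then for each $j\ge1$ two disjoint geodesics run from $[x_j-2\beta,x_j+2\beta]\times\{t_j\}$ to $[x_{j-1}-2\beta,x_{j-1}+2\beta]\times\{t_{j-1}\}$. For a given sequence these $k$ events are independent. Each has probability at most $h^{3\kappa/2-o(1)}$, by Theorem \ref{t:inputs}(e) and the symmetries of $\cL$. The union bound gives $h^{-1+k\kappa/2-o(1)}\le h^{1/2}$. \qed

\section{The cost of a large increment: Proof of Proposition \ref{p:upper}}\label{s:upper}

We first solve the variational problem behind \eqref{e:I}. We then sum over the possible locations of $\pi(t)$. For $t$ away from $0$ and $1$ there are about $h^{-2/3}$ of these. This factor is cancelled by the requirement that the sum of the two profiles stay below its maximum on both sides of the location.

\begin{lemma}\label{l:var}
Let $a\ge0$, let $\cJ(e)<\infty$, and let $f$ and $g$ be absolutely continuous on $[0,a]$. Suppose that $(0,a)$ maximizes $f(x)+e(x,0;y,1)+g(y)$ over $[0,a]^2$, and put $w=e(0,0;a,1)$. Then
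\[
\frac14\int_0^af'^2+\frac14\int_0^ag'^2+\cJ(e)\ \ge\ I(a,w).
\]
\end{lemma}

\noindent{\bf Proof.}
By \eqref{e:holder}, we have $w=r^2-a^2$ for some $r\ge0$, and $\cJ(e)\ge\frac43r^3$. This suffices if $r\ge a$, so suppose that $r<a$. Normalize $f(0)=g(a)=0$. Comparing $(0,a)$ with $(x,a)$, and using $e\ge d$, we find
\[
f(x)\le r^2-a^2+(a-x)^2,\qquad0\le x\le a.
\]
Let $v(x)=a-\max\{x,r\}$. Since $\frac14f'^2\ge-vf'-v^2$, integration by parts gives
\begin{align*}
\frac14\int_0^af'^2\ \ge\ -\int_r^af-\int_0^av^2
&\ \ge\ (a^2-r^2)(a-r)-\tfrac23(a-r)^3-r(a-r)^2\\
&\ =\ \tfrac13(a-r)^2(a+2r).
\end{align*}
Comparison with $(0,a-x)$ shows that $g(a-x)$ obeys the same constraint as $f(x)$, so $g$ obeys the same bound. \qed

\noindent{\bf Proof of Proposition \ref{p:upper}.}
By Theorem \ref{t:inputs}(c), $\P(|Z_h(t)|\ge L)\le Ch^{cL^{3/2}}$ for $L\ge1$. By compactness, it is thus enough to prove the following. For each $(a,w)$ and each $\theta<I(a,w)$, there is a neighbourhood $U$ of $(a,w)$ with $\P(Z_h(t)\in U)\le h^\theta$ for the stated values of $t$. By reflection, assume that $a\ge0$.

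Put $R=a+2$. For $\epsilon\in[0,1]$, let $\mathcal C_\epsilon$ be the set of triples $(f,g,\bar e)\in C[-R,R]^2\times C([-R,R]^2)$ for which $f(x)+\bar e(x,y)+g(y)$ has a maximizer with
\[
|x|\le\epsilon,\qquad|y-a|\le2\epsilon,\qquad|\bar e(x,y)-w|\le\epsilon.
\]
These sets are closed, and they decrease to $\mathcal C_0$ as $\epsilon\searrow0$. Under a measure $\P_0$, let $f$, $g$ and $\bar e$ be independent, where $\bar e$ has the law of $e_h(\cdot,0;\cdot,1)$, and $f$ and $g$ are $\lambda^{-1/2}$ times two-sided Brownian motions. By Schilder's theorem, Theorem \ref{t:ldp} and the contraction principle, the triple satisfies a large deviation principle at speed $\lambda$ with a good rate function. By Lemma \ref{l:var}, this rate is at least $I(a,w)$ on $\mathcal C_0$. Fix $\theta_1\in(\theta,I(a,w))$. Since the rate function is good, there is $\epsilon>0$ such that
\begin{equation}\label{e:Ceps}
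\P_0(\mathcal C_\epsilon)\le h^{\theta_1}.
\end{equation}
Let $U$ be the open disc of radius $\epsilon$ about $(a,w)$.

Write $\sigma=\min\{t,1-t-h\}$, $F=\cL(0,0;\cdot,t)$, $G=\cL(\cdot,t+h;0,1)$ and $S=F+G$. By Theorem \ref{t:inputs}(c) and Lemma \ref{l:sheet}(b), the event
\[
\mathsf H=\big\{|\pi(t)|\le\lambda^{2/5}\sigma^{2/3}\big\}\cap\big\{\cL(x,t;x,t+h)\ge-\zeta\text{ for all }|x|\le\lambda\big\}
\]
fails with negligible probability. Cover the range allowed for $\pi(t)$ by at most $\lambda\sigma^{2/3}/\xi$ intervals $[x_0-\epsilon\xi,x_0+\epsilon\xi]$ with centres in this range. Fix one centre $x_0$, and set
\[
f(x)=\frac{F(x_0+\xi x)-F(x_0)}\zeta,\qquad g(y)=\frac{G(x_0+\xi y)-G(x_0)}\zeta,\qquad\bar e=e_h(\cdot,0;\cdot,1),
\]
where the magnification is about $(x_0,t)$. Let $\mathsf E=\mathsf H\cap\{Z_h(t)\in U\}\cap\{|\pi(t)-x_0|\le\epsilon\xi\}$. On $\mathsf E$ we have $(f,g,\bar e)\in\mathcal C_\epsilon$, and the optimality of $\pi$ gives
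\[
S(x)\le F(\pi(t))+G(\pi(t+h))+(|w|+2)\zeta\qquad\text{for }|x|\le\lambda.
\]
Note that $R\xi\le\sigma^{2/3}/2$, because $\sigma\ge h^{1-\delta}$. So on $\mathsf E$, either $|f|$ or $|g|$ exceeds $\lambda$ somewhere in $[-R,R]$, or else, for both choices of sign,
\begin{equation}\label{e:outside}
\sup_{0\le u\le\sigma^{2/3}/2}\ S\big(x_0\pm(R\xi+u)\big)-S(x_0\pm R\xi)\ \le\ 5\lambda\zeta.
\end{equation}

Suppose for a moment that $F$ and $G$ are replaced by independent Brownian motions. Then $(f,g,\bar e)$ has law $\P_0$, and the first alternative is negligible. The two events in \eqref{e:outside} are independent of each other and of $(f,g,\bar e)$. By the reflection principle, each has probability at most $C\lambda\zeta\sigma^{-1/3}$. With \eqref{e:Ceps}, the consequences of $\mathsf E$ just listed have Brownian probability at most $C\lambda^3\xi\sigma^{-2/3}h^{\theta_1}$.

These consequences involve only $\bar e$ and the increments of $F$ and $G$ within distance $\sigma^{2/3}$ of $x_0$, and the three objects are independent. For each $q<\infty$, the densities in Lemma \ref{l:brown} have $L^q$ norm at most $C\exp\{C\lambda^{4/5}\}=h^{-o(1)}$. H\"older's inequality therefore gives $\P(\mathsf E)\le h^{-o(1)}(\xi\sigma^{-2/3}h^{\theta_1})^{1-1/q}$. Sum over $x_0$, and use $\sigma^{2/3}/\xi\le h^{-1}$, to obtain
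\[
\P\big(\mathsf H\cap\{Z_h(t)\in U\}\big)\le h^{\theta_1(1-1/q)-1/q-o(1)}.
\]
For large $q$ the exponent exceeds $\theta$. \qed

\section{Exact modulus and fast times for a single polymer: Proofs of Theorems \ref{t:levy}, \ref{t:set} and \ref{t:fast}}\label{s:main}

In this section we assume Proposition \ref{p:lower}. Both propositions will be applied on a discrete mesh. For rational $\eta\in(0,1)$, put
\[
h_k=(1+\eta)^{-k},\qquad\mathcal T_k=\eta h_k\Z\cap[0,1-h_k].
\]
By Theorem \ref{t:inputs}(d), there is an almost surely finite $M$, which does not depend on $\eta$, such that for all large $k$,
\begin{equation}\label{e:interp}
|Z_h(t)-Z_{h_k}(t')|\le M\eta^{1/3}\qquad\text{if }h_k\le h\le h_{k-1}\text{ and }|t-t'|\le\eta h_k.
\end{equation}
Indeed, the endpoints of the two time intervals differ by at most $2\eta h_k$, and the normalizations differ by a factor $1+O(\eta)$.

\noindent{\bf Proof of Theorem \ref{t:set}.}
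Let $\epsilon>0$, and let $A$ be the set of points at distance at least $\epsilon$ from $\{I\le1\}$. Choose $1<\theta<\inf_AI$. Since $A$ avoids a neighbourhood of the origin, Theorem \ref{t:inputs}(c) gives $c\in(0,1)$ such that $\P(Z_h(t)\in A)\le h^c$ for every $t$. Apply Proposition \ref{p:upper} with $\delta=c/2$. It covers all but $O(h_k^{-c/2})$ points of $\mathcal T_k$, so
\[
\P\big(Z_{h_k}(t)\in A\text{ for some }t\in\mathcal T_k\big)\le C\big(h_k^{\theta-1}+h_k^{c/2}\big).
\]
This is summable. By the Borel--Cantelli lemma and \eqref{e:interp}, for all small $h$ every $Z_h(t)$ is within $\epsilon+M\eta^{1/3}$ of $\{I\le1\}$.

Conversely, let $B$ be a disc with rational centre and radius that meets $\{I<1\}$, and let $J$ be a closed interval with rational endpoints inside $(t_1,t_2)$. By Proposition \ref{p:lower} and \eqref{e:interp}, for all small $h$ there is $t\in J$ with $Z_h(t)$ within $M\eta^{1/3}$ of $B$. By homogeneity, $\{I<1\}$ is dense in the compact set $\{I\le1\}$. Cover the latter by finitely many small discs, and let $\epsilon$, $\eta$ and the radii tend to zero. \qed

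\noindent{\bf Proof of Theorem \ref{t:levy} and Corollary \ref{c:weight}.}
We compute the two projections of $\{I\le1\}$. If $w\ge0$, then $I(a,w)=\frac43(w+a^2)^{3/2}$. So the largest value of $w$ is $(3/4)^{2/3}$, and $I\ge\frac43|a|^3$ in this region. If $-a^2\le w<0$, put $q=r/|a|\in[0,1)$. Then
\[
I(a,w)=\tfrac23|a|^3(1-3q^2+4q^3)=\tfrac23|w|^{3/2}\,\frac{1-3q^2+4q^3}{(1-q^2)^{3/2}}.
\]
For fixed $a$, the minimum is at $q=1/2$. Hence
\begin{equation}\label{e:marginal}
\min_wI(a,w)=|a|^3/2,
\end{equation}
which proves Theorem \ref{t:levy}. For fixed $w<0$, the derivative in $q$ has the sign of $q(4q-1-q^2)$, so the minimum is at $q=2-\sqrt3$. There $1-q^2=4\sqrt3-6$ and $1-3q^2+4q^3=(1-q^2)^2$. The minimum is thus $\frac23(4\sqrt3-6)^{1/2}|w|^{3/2}$, which equals one when $|w|^3=(9+6\sqrt3)/8$. \qed

\noindent{\bf Proof of Corollary \ref{c:all}.}
The geodesic between fixed endpoints is obtained from $\pi$, in law, by scaling, translation and a shear. Scaling does not affect the limit. A shear changes the two increments by $O(h)=o(\xi)$ and $O(\xi)=o(\zeta)$. So the conclusion holds for all geodesics with rational endpoints. Almost surely, every interior segment of every geodesic is the unique geodesic between its own endpoints \cite[Theorem 1]{Bh}. By \cite[Lemma 3.3]{DSV}, geodesics whose endpoints converge to those of a unique geodesic eventually agree with it on any compact subinterval of the interior of its lifetime. Hence every interior segment is part of a geodesic with rational endpoints. \qed

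\noindent{\bf Proof of Theorem \ref{t:fast}.}
For a set $B\subset\R^2$, write $E(B)=\{t\in(0,1):\Lambda(t)\cap B\ne\emptyset\}$. Let $B\subsetneq B'$ be concentric closed discs with rational centre and radii. There are countably many such pairs, and every open $U$ is the union of the interiors $B^\circ$ over the pairs with $B'\subset U$. So it suffices to show that, almost surely,
\begin{equation}\label{e:dims}
\Big(1-\inf_{B^\circ}I\Big)_+\le\dim E(B')\qquad\text{and}\qquad\dim E(B)\le\Big(1-\inf_{B'}I\Big)_+.
\end{equation}
Below we use rational $\eta$ so small that $M\eta^{1/3}$ is less than half the difference of the radii.

For the upper bound, fix $\delta>0$ and $\theta<\inf_{B'}I$. Let $N_k$ be the number of $t'\in\mathcal T_k\cap[\delta,1-\delta]$ with $Z_{h_k}(t')\in B'$. Proposition \ref{p:upper} gives $\E N_k\le Ch_k^{\theta-1}$. So for $s>(1-\theta)_+$, almost surely $\sum_kN_kh_k^s<\infty$ for every rational $\eta$. By \eqref{e:interp}, each point of $E(B)\cap[2\delta,1-2\delta]$ is within $\eta h_k$ of such a $t'$ for infinitely many $k$. This set therefore has dimension at most $s$.

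For the lower bound we use the mass transference principle \cite{BV} in the following form. Let $s\in(0,1)$ and $r_j\to0$. If almost every point of an interval lies in infinitely many of the intervals $[x_j-r_j^s,x_j+r_j^s]$, then the set of points lying in infinitely many $[x_j-r_j,x_j+r_j]$ has dimension at least $s$.

Let $\inf_{B^\circ}I<\theta<1$ and $0<s<1-\theta$. For each large $k$, cover $[1/3,2/3]$ by consecutive intervals of length $h_k^{1-\theta}$. In each of these select, if possible, a time $t'$ with $Z_{h_k}(t')\in B^\circ$, and assign to it the radius $\eta h_k$. By Proposition \ref{p:lower} and Fubini's theorem, almost surely almost every $t\in[1/3,2/3]$ is within $h_k^{1-\theta}\le(\eta h_k)^s$ of a selected time for all large $k$. Thus the times that are within $\eta h_k$ of a selected time for infinitely many $k$ form a set of dimension at least $s$. By \eqref{e:interp} they belong to $E(B')$. This proves \eqref{e:dims}.

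The second assertion of the theorem follows from \eqref{e:marginal}, since the set in question contains $E(\{|a|>\alpha\})$ and is contained in $E(\{|a|>\alpha'\})$ for every $\alpha'<\alpha$. \qed

\section{Exact constants for short polymers and the weight profile: Proofs of Theorems \ref{t:mtf} and \ref{t:profile}}\label{s:other}

Neither problem requires the location of a long geodesic to be followed, and so no resampling is needed. In the first, there are about $h^{-5/3}$ opportunities for an event of probability $h^{32\alpha^3/3}$. In the second, there are about $h^{-1}$ opportunities for an event of probability $h^{2u^{3/2}/3}$.

\noindent{\bf Proof of Theorem \ref{t:mtf}.}
First let $0<\alpha<(5/32)^{1/3}$. For a large constant $D$, place $h^{-5/3+o(1)}$ disjoint boxes of width $2D\xi$ and height $h$ in $[-1,1]\times[0,1]$. In each box consider the polymers between the midpoints of the lower and upper sides. By Theorem \ref{t:inputs}(f), for large $n$ they all stay in the box with probability at least $1-h^2$. Call a box wide if the leftmost maximizer among paths confined to the box has transversal fluctuation greater than $\alpha\xi$. The boxes are wide independently. By Theorems \ref{t:conv} and \ref{t:ldp}, the lower limit in $n$ of the probability that a given box is wide is at least
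\[
\P\big(\sup|\pi|>\alpha\lambda^{1/3}\big)-h^2=h^{32\alpha^3/3+o(1)}.
\]
Since $32\alpha^3/3<5/3<2$, with probability tending to one some box is wide and no polymer under consideration leaves its box. Then $\MTF_n(h)>\alpha\xi$.

Now let $\alpha>(5/32)^{1/3}$. By \cite[Theorem 1.2]{HS}, there is $C$ with $\lim_h\liminf_n\P(\MTF_n(h)\le C\xi(h))=1$. Applying this at $\eta h$, for a small constant $\eta$, disposes of polymers with lifetime at most $\eta h$.

Fix $h$ and use the coupling of Theorem \ref{t:conv}. Suppose that, for infinitely many $n$, some admissible polymer with lifetime at least $\eta h$ has transversal fluctuation at least $\alpha\xi$. Mark its endpoints $z_0^n$ and $z_2^n$, and a point $z_1^n$ on it at horizontal distance exactly $\alpha\xi$ from the chord. Along a subsequence $z_i^n\to z_i$. The three limiting times are distinct. For if, say, $z_0$ and $z_1$ had the same time, then $\cL_n(z_0^n;z_1^n)=\cL_n(z_0^n;z_2^n)-\cL_n(z_1^n;z_2^n)$ would have a finite limit. By the triangle inequality this limit would be at most $\cL(z;z_1)-\cL(z;z_0)$, where $z=z_0-(0,\epsilon)$. But this tends to $-\infty$ as $\epsilon\searrow0$, by Theorem \ref{t:inputs}(a). We conclude that $\cL(z_0;z_1)+\cL(z_1;z_2)=\cL(z_0;z_2)$.

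Magnify about a suitable one of $O(h^{-5/3})$ points of $\xi\Z\times h\Z$. The three points then lie in $[-2-\alpha,2+\alpha]\times[0,2]$, and their times $s<u<t$ satisfy $t-s\le1$. In these coordinates,
\[
(e_h-d)(z_0;z_1)+(e_h-d)(z_1;z_2)-(e_h-d)(z_0;z_2)=\frac{\alpha^2(t-s)}{(u-s)(t-u)}\ge4\alpha^2.
\]
Consider the set of $e\in\mathcal E$ for which the supremum of the left side, over all triples in this box with $t-s\le1$, is at least $4\alpha^2$. It is closed, and \eqref{e:holder} shows that $\cJ\ge\frac43(4\alpha^2)^{3/2}=32\alpha^3/3$ on it. By Theorem \ref{t:ldp}, our supposition has probability at most $h^{32\alpha^3/3-5/3-o(1)}$, which tends to zero. Fatou's lemma completes the proof. \qed

\noindent{\bf Proof of Theorem \ref{t:profile}.}
The increments of $\Wgt$ on $[1,2]$ are almost surely $O(\zeta)$, by \cite[Theorem 1.3]{HS}. So the analogue of \eqref{e:interp} holds, and it suffices to work on the meshes of Section \ref{s:main} with error probabilities $h^c$. We will use the following consequence of Theorem \ref{t:inputs}(c) and scaling. For each $K\ge1$ and all large $R$, uniformly in $t\in[1,2]$,
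\begin{equation}\label{e:loc}
\P\big(\text{the geodesic from $(0,0)$ to $(0,t)$ is outside $[-R\xi,R\xi]$ at time }t-Kh\big)\le h^2.
\end{equation}

{\em Upper bound.} Let $u>(3/2)^{2/3}$, and let $Y=\zeta^{-1}(\Wgt(t+h)-\Wgt(t))$. Magnify about $(0,t)$. Since $Y\ge e_h(0,0;0,1)$, Lemma \ref{l:sheet}(b) shows that $\P(Y\le-1)$ is negligible. By \eqref{e:loc}, with probability at least $1-h^2$,
\[
Y=\max_{|x|\le R}\big(f(x)+e_h(x,0;0,1)\big),\qquad\text{where }f(x)=\zeta^{-1}\big(\cL(0,0;\xi x,t)-\Wgt(t)\big).
\]
Suppose that a pair $(f,e)$ of finite rate has $f(0)=0$ and $f(x)+e(x,0;0,1)\ge u$. Write $e(x,0;0,1)=r^2-x^2$ with $r\ge0$, and put $v=\sqrt u$. We have $\frac14\int f'^2\ge vf(x)-v^2|x|$ and $\cJ(e)\ge\frac43r^3\ge vr^2-v^3/12$. Hence
\[
\frac14\int f'^2+\cJ(e)\ \ge\ v(u+x^2)-v^2|x|-\frac{v^3}{12}\ \ge\ \frac23u^{3/2}.
\]
As in Section \ref{s:upper}, Schilder's theorem, Theorem \ref{t:ldp} and Lemma \ref{l:brown} now give $\P(Y\ge u)\le h^2+h^{2u^{3/2}/3-o(1)}$. This is at most $h^{1+c}$, so a union bound over the mesh applies.

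{\em Lower bound.} Let $0<u<(3/2)^{2/3}$ and $\epsilon>0$. Put $\gamma(t)=\sqrt u\,(1-t)/2$ for $|t|\le1$, and $\gamma(t)=\sqrt{u|t|}$ for $t\le-1$. Then $\frac43\int_{-\infty}^1|\gamma'|^3=\frac23u^{3/2}<1$. Plant $\gamma$ during $[-K,1]$ with density $\gamma'^2+u/K$, and let $e_*$ be the resulting element of $\mathcal E$. By Minkowski's inequality, we may fix $K$ and $\theta$ with $\cJ(e_*)<\theta<1$. We have
\[
e_*(\gamma(-K),-K;0,1)\ge u\qquad\text{and}\qquad e_*(x,-K;0,0)\le0\quad\text{for all }x.
\]
The first bound is obtained by following $\gamma$. For the second, a path to $(0,0)$ that last meets $\gamma$ at time $t<0$ gains at most $u$ before this time, and loses at least $\gamma(t)^2/|t|\ge u$ after it. A path that avoids $\gamma$ gains nothing.

Fix $R\ge\gamma(-K)$ as in \eqref{e:loc}. Take $N\ge c/h$ times $t_i\in[1,3/2]$ with spacing $(K+1)h$. Let $\mathsf F_i$ be the event that $\cL(0,0;\cdot,t_i-Kh)$ stays within $\epsilon\zeta$ of its value at $0$ on $[-R\xi,R\xi]$. By Lemma \ref{l:brown}, $\P(\mathsf F_i^c)\le h^c$. Let $\mathsf E_i$ be the event that the magnification about $(0,t_i)$ is within $\epsilon$ of $e_*$ for endpoints in $[-R,R]\times[-K,1]$. Then $\P(\mathsf E_i)\ge h^\theta$, and $\mathsf E_i$ is independent of the landscape before time $t_i-Kh$. On $\mathsf E_i\cap\mathsf F_i$, outside the event in \eqref{e:loc} for $t=t_i$, the composition law gives $\Wgt(t_i+h)-\Wgt(t_i)\ge(u-4\epsilon)\zeta$.

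Let $\mathsf N_i$ be the event that no $\mathsf E_j\cap\mathsf F_j$ with $j\le i$ occurs. The events $\mathsf N_{i-1}\cap\mathsf F_i\cap\mathsf E_i$ are disjoint, so $\sum_i\P(\mathsf N_{i-1}\cap\mathsf F_i)\le h^{-\theta}$. It follows that $\P(\mathsf N_N)\le h^{-\theta}/N+h^c$. This, and the total error $Nh^2$ from \eqref{e:loc}, are at most positive powers of $h$. \qed

\section{Large increments occur: Proof of Proposition \ref{p:lower}}\label{s:lower}

Choose $(a,w)\in U$ and $\theta_1$ with $I(a,w)<\theta_1<\theta$. By reflection, assume that $a\ge0$. Choose $\delta\in(0,1/4)$ so that $J_k\subset[2\delta,1-2\delta]$ for large $k$. Fix $b,m\in\N$, and recall the event $\Reg$ from Section \ref{ss:reg}. We will find $c>0$ such that, for every interval $J\subset[2\delta,1-2\delta]$ of length $h^{1-\theta}$,
\begin{equation}\label{e:goal}
\P\big(\Reg\cap\{Z_h(t)\notin U\text{ for all }t\in J\}\big)\le h^c.
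\end{equation}
The proposition then follows from the Borel--Cantelli lemma and a union over $b$ and $m$.

There are four steps. We construct a planted path that forces the desired increment. We bound from below the probability that a fresh strip contains this path and no competitor. We show that most strips along $\pi$ are suitable for resampling. Finally, we count.

\subsection{The planted path}
The profiles in Lemma \ref{l:var} are bent, but those that enter a typical strip are nearly flat after magnification. We therefore extend the planted path far into the past and future, so that it creates the bending itself. The extension is chosen to cost exactly the Brownian energy found in Lemma \ref{l:var}.

Given $K$, write $\|\cdot\|_R$ for the supremum over pairs of endpoints in $[-R,R]\times[-K,K+1]$.

\begin{lemma}\label{l:plant}
There are $K\ge1$, $R_0>0$, $\epsilon\in(0,1/8)$ and $e_*\in\mathcal E$, with $\cJ(e_*)<\theta_1$, such that the following holds. Let $R\ge R_0$, let $e\in\mathcal E$ satisfy $\|e-e_*\|_R<\epsilon$, and let $f$ and $g$ be continuous with $|f|,|g|\le\epsilon$ on $[-R,R]$. Then
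\[
\max_{|x|,|y|\le R}\big(f(x)+e(x,-K;y,K+1)+g(y)\big)>1.
\]
If $(x,y)$ attains this maximum and $p$ is an $e$-geodesic from $(x,-K)$ to $(y,K+1)$, then
\[
\big(p(1)-p(0),\ e(p(0),0;p(1),1)\big)\in U.
\]
\end{lemma}

\noindent{\bf Proof.}
Let $r=\sqrt{w+a^2}$. If $w\ge0$, put $\varphi\equiv0$. If $w<0$, so that $|w|=(a-r)(a+r)$, put
\[
\varphi(u)=\inf_{0<v\le a-r}\ \frac12\Big(v(1+u)+\frac{|w|}v\Big)-a,\qquad u\ge0.
\]
In this case $\varphi$ is concave, $\varphi(0)=0$, and $\varphi'(u)=\frac12\min\{a-r,\sqrt{|w|/(1+u)}\}$. The two expressions in the minimum agree at $u=2r/(a-r)$, and integration gives
\begin{equation}\label{e:tailcost}
\frac43\int_0^\infty\varphi'^3=\frac13(a-r)^2r+\frac13(a-r)^2(a+r)=\frac13(a-r)^2(a+2r).
\end{equation}
Define $\gamma(t)=at$ on $[0,1]$, and $\gamma(-u)=-\varphi(u)$ and $\gamma(1+u)=a+\varphi(u)$ for $u\ge0$.

For $s<t$, let $\ell$ be the length of $[s,t]\cap[0,1]$. We claim that
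\begin{equation}\label{e:shortcut}
w\ell+\frac{(\gamma(t)-\gamma(s))^2}{t-s}\ge0.
\end{equation}
We may assume that $w<0$ and $\ell>0$. Put $u=t-s-\ell$. Since $\varphi$ is subadditive, $\gamma(t)-\gamma(s)\ge a\ell+\varphi(u)$. For $0<v\le a-r$ we have $\frac12(v+|w|/v)\ge a$. As $\ell\le1$, it follows that
\[
a\ell+\frac12\Big(v(1+u)+\frac{|w|}v\Big)-a\ \ge\ \frac12\Big(v(u+\ell)+\frac{|w|\ell}v\Big)\ \ge\ \sqrt{|w|\ell(t-s)}.
\]
Taking the infimum over $v$ proves \eqref{e:shortcut}.

Put $\eta=(2|w|+1)/K$. Let $e_*$ be obtained by planting $\gamma$ during $[-K,K+1]$ with density
\[
\nu=\gamma'^2+w\mathbf 1_{[0,1]}+\eta\ \ge\ 0.
\]
By \eqref{e:tailcost}, $\frac43\int_\R(\gamma'^2+w\mathbf 1_{[0,1]})^{3/2}=I(a,w)$. The constant $\eta$ has $L^{3/2}[-K,K+1]$ norm $O(K^{-1/3})$. So we may fix $K$ large enough that $\cJ(e_*)<\theta_1$ and $(a,w+\eta)\in U$.

Recall $V$ from \eqref{e:planted}. The value of $\gamma$ is $\Omega=\eta(2K+1)+w\ge2$. Let $q$ be any $H^1$ path on $[-K,K+1]$, and call the components of $\{q\ne\gamma\}$ gaps. Since $q'=\gamma'$ almost everywhere outside the gaps,
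\[
\Omega-V(q)=\sum_{\text{gaps}}\Big(\eta(t-s)+w\ell+\int_s^tq'^2\Big),
\]
where $s<t$ are the endpoints of the gap and $\ell$ is as above. If $q=\gamma$ at both $s$ and $t$, the summand is at least $\eta(t-s)$, by \eqref{e:shortcut}. Otherwise the gap contains $-K$ or $K+1$. Then either $\ell=0$, or $t-s\ge K$ and $|w|\le\eta(t-s)/2$. In every case the summand is at least $\eta(t-s)/2$. The same computation on $[0,1]$ shows that $e_*(0,0;a,1)=w+\eta$.

Suppose that $V(q)\ge\Omega-8\epsilon$, with $\epsilon$ small. Then every gap has length at most $16\epsilon/\eta$, and $\int q'^2\le\int\nu$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:stable}
\|q-\gamma\|_\infty\le C\sqrt\epsilon,
\end{equation}
where $C$ depends only on $a$, $w$ and $K$.

Let $R_0=\max_{[-K,K+1]}|\gamma|+1$, and take $e$, $f$ and $g$ as in the statement. The endpoints of $\gamma$ show that the maximum is at least $\Omega-3\epsilon>1$. At a maximizer, $e(x,-K;y,K+1)\ge\Omega-5\epsilon$. Hence $e_*(x,-K;y,K+1)\ge\Omega-6\epsilon$ and, at each interior time $t$ with $|p(t)|\le R$,
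\[
e_*(x,-K;p(t),t)+e_*(p(t),t;y,K+1)\ge\Omega-7\epsilon.
\]
By \eqref{e:planted} and \eqref{e:stable}, $|p(t)-\gamma(t)|\le C\sqrt\epsilon$ at $t=-K$ and at all such times. If $C\sqrt\epsilon<1$, then the continuous path $p$ cannot reach $\pm R$, so this bound holds at $t=0$ and $t=1$. Since $e_*$ is continuous and $(a,e_*(0,0;a,1))\in U$, the last assertion follows when $\epsilon$ is small enough. \qed

\subsection{The fresh strip}
Keep $K$, $R_0$, $\epsilon$ and $e_*$ from Lemma \ref{l:plant}, and put $T=2K+1$. We use Lemmas \ref{l:sheet} and \ref{l:mix} with the time interval $[0,T]$ translated to $[-K,K+1]$, so that now $\cR(x,y)=(e_h-d)(x,-K;y,K+1)$. These lemmas supply $C_1$ and $D'$. The remaining constants are chosen in the following order.
\begin{itemize}
\item Take $D\ge1$ so that $1+m(1+v)-v^2/T\le-C_1(1+4b)$ for all $v\ge D$.
\item Take $c_0\in(0,1/4)$ so that the bound in Lemma \ref{l:sheet}(a), with $v=1/2$, is at most $h^{3c_0}$.
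\item Take $\kappa\in(0,c_0)$ with $\theta_1+3\kappa<\theta$, and put $\tau=h^{1-3\kappa}$.
\item Put $R_j=R_0+j(2D+D')$, $j_*=\lceil2/c_0\rceil$ and $R_*=R_{j_*}$.
\end{itemize}

\begin{lemma}\label{l:success}
For each small $h$ there is a deterministic $R\in[R_0,R_*]$ such that, with probability at least $h^{\theta_1}/2$, the following all hold:
\begin{itemize}
\item[(S1)] $\|e_h-e_*\|_R<\epsilon$;
\item[(S2)] $\cR(x,y)\le1/2$ whenever $|x-y|\le D$ and $R-D\le|x|\le h^{-\kappa}$;
\item[(S3)] the bound \eqref{e:global}.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Let $\mathsf A_j$ be the event (S1) with $R=R_j$. These events decrease in $j$, and $\P(\mathsf A_{j_*})\ge h^{\theta_1}\ge h$ by Theorem \ref{t:ldp}. Since $j_*c_0/2\ge1$, there is $1\le j\le j_*$ with $\P(\mathsf A_j)\ge h^{c_0/2}\P(\mathsf A_{j-1})$. Take $R=R_j$, and let $\mathsf B$ be the event that (S2) fails. It concerns $O(h^{-\kappa})$ unit squares, so $\P(\mathsf B)\le h^{c_0}$. In the pairs $(x,y)$ that it involves, both coordinates have the same sign and have absolute value at least $R_{j-1}+D'$. By Lemma \ref{l:mix},
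\[
\P(\mathsf A_j\cap\mathsf B)\le\P(\mathsf A_{j-1}\cap\mathsf B)\le h^{c_0}\P(\mathsf A_{j-1})+h^2\le h^{c_0/2}\P(\mathsf A_j)+h^2.
\]
The three conditions thus hold with probability at least $(1-h^{c_0/2})h^{\theta_1}-2h^2$. \qed

\subsection{Strips that are suitable for resampling}
Consider a time interval $[s,s']\subset J$ with $s'=s+Th$. For $x\in\R$, write $\hat x=\pi(s)+\xi x$. The profiles that enter the strip $\R\times[s,s']$ are
\[
f(x)=\frac{\cL(0,0;\hat x,s)-W(s)}\zeta,\qquad g(y)=\frac{\cL(\hat y,s';0,1)-W(1)+W(s)}\zeta.
\]
Put $\Theta(x,y)=f(x)+g(y)-(x-y)^2/T$. Let $\Good(s)$ be the event that the following hold.
\begin{itemize}
\item[(G1)] $|f|,|g|\le\epsilon$ on $[-R_*,R_*]$.
\item[(G2)] $\Theta\le\epsilon$ everywhere.
\item[(G3)] $\Theta(x,y)\le-C_1(1+\xi|x|+\xi|y|)$ whenever $|x-y|\ge D$ or $|x|\ge h^{-\kappa}$.
\item[(G4)] For $|x|\le R_*$, every geodesic from $(0,0)$ to $(\hat x,s)$ agrees with $\pi$ on $[0,s-\tau]$, and every geodesic from $(\hat x,s')$ to $(0,1)$ agrees with $\pi$ on $[s'+\tau,1]$.
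\end{itemize}

\begin{lemma}\label{l:good}
There is $c>0$ such that $\P(\Reg\setminus\Good(s))\le h^c$ for all such $s$.
\end{lemma}

\noindent{\bf Proof.}
Put $L=3(R_*+1)^2/\epsilon$. We work on $\Reg$, and discard events of total probability at most $h^c$ to ensure the following. By Theorem \ref{t:inputs}(c),
\begin{equation}\label{e:calm}
|\pi(u)-\pi(s)|\le\xi\quad\text{and}\quad|W(u)-W(s)|\le\epsilon\zeta/3\qquad\text{for }u\in\{s\pm Lh,\ s',\ s'\pm Lh\}.
\end{equation}
By Lemma \ref{l:sheet}(b) and a union bound over $O(\xi^{-2})$ squares,
\begin{equation}\label{e:floor}
(\cL-d)(x,u;y,u')\ge-\epsilon\zeta/3\qquad\text{for }|x|,|y|\le b+1,
\end{equation}
when $[u,u']$ is $[s,s']$ or one of the four intervals of length $Lh$ with an endpoint at $s$ or $s'$. Finally, the event in Lemma \ref{l:twin} does not occur at time $s$, and the conclusion of Lemma \ref{l:coal} holds at times $s$ and $s'$. Recall also that $|\pi|\le b$ on $[\delta,1-\delta]$.

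Write $s_\pm=s\pm Lh$. The triangle inequality gives
\[
W(s_-)+\cL(\pi(s_-),s_-;\hat x,s)\ \le\ \cL(0,0;\hat x,s)\ \le\ W(s_+)-\cL(\hat x,s;\pi(s_+),s_+).
\]
For $|x|\le R_*$, \eqref{e:calm} and \eqref{e:floor} then yield $|f(x)|\le2\epsilon/3+(R_*+1)^2/L=\epsilon$. The same argument with the times $s'\pm Lh$ bounds $g$. This is (G1).

If $\max\{|\hat x|,|\hat y|\}\ge b$, then (R1) gives $\Theta(x,y)\le-\zeta^{-1}\big(1+(\hat x^2+\hat y^2)/2\big)$. Since $\zeta\to0$, the inequalities in (G2) and (G3) both hold. Otherwise $1+\xi|x|+\xi|y|\le1+4b$. In this case we combine \eqref{e:floor} with $\cL(\hat x,s;0,1)\ge\cL(\hat x,s;\hat y,s')+\cL(\hat y,s';0,1)$ to find
\[
\Theta(x,y)\le\epsilon-\Delta_s(\hat x)/\zeta.
\]
This proves (G2). It also proves (G3) when $|x|\ge h^{-\kappa}$, because then $\Delta_s(\hat x)>\lambda\zeta$. When $v=|x-y|\ge D$, we use (R2) instead:
\[
\Theta(x,y)\le\Theta(x,x)+m(1+v)-v^2/T\le-C_1(1+4b).
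\]

Lastly, let $|x|\le R_*$. By (R2) and \eqref{e:calm}, both $\Delta_s(\hat x)$ and $\Delta_{s'}(\hat x)$ are at most $2m(R_*+2)\zeta\le\lambda\zeta$. So Lemma \ref{l:coal} gives (G4). \qed

\subsection{Resampling and counting}
We now prove \eqref{e:goal}. Place $N=\lfloor h^{-\theta}/T\rfloor$ consecutive intervals $[s_i,s_i']$ of length $Th$ in $J$, and put $t_i=s_i+Kh$. Define the events
\begin{align*}
\None&=\{Z_h(t_j)\notin U\text{ for all }j\},\\
\Lone_i&=\{Z_h(t_i)\in U\}\cap\{Z_h(t_j)\notin U\text{ for all $j$ with }|t_j-t_i|>2\tau\}.
\end{align*}
If $\Lone_i$ and $\Lone_j$ both occur, then $|t_i-t_j|\le2\tau$. Hence
\begin{equation}\label{e:few}
\sum_{i=1}^N\P(\Lone_i)\le3\tau/h=3h^{-3\kappa}.
\end{equation}
We claim that, for each $i$,
\begin{equation}\label{e:switch}
\P(\Lone_i)\ \ge\ \tfrac12h^{\theta_1}\,\P\big(\None\cap\Good(s_i)\big).
\end{equation}

Let $\cL'$ be an independent copy of $\cL$. Define $\widetilde\cL$ on the time interval $[0,1]$ to equal $\cL$ during $[0,s_i]$ and $[s_i',1]$, to equal $\cL'$ during $[s_i,s_i']$, and to obey the composition law. A landscape is determined by these three independent restrictions, so $\widetilde\cL$ has the law of $\cL$. Let $\widetilde\pi$ be its geodesic from $(0,0)$ to $(0,1)$.

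Let $e_h$ be the magnification of $\cL'$ about $(\pi(s_i),t_i)$. By translation invariance, $e_h$ has the usual law and is independent of $\cL$. So, by Lemma \ref{l:success}, the right side of \eqref{e:switch} is at most the probability that $\cL$ satisfies $\None\cap\Good(s_i)$ and $e_h$ satisfies (S1)--(S3). It remains to check that $\widetilde\cL$ then satisfies $\Lone_i$.

In magnified coordinates, $\widetilde\pi$ restricted to $[s_i,s_i']$ is an $e_h$-geodesic whose endpoints maximize
\[
f(x)+e_h(x,-K;y,K+1)+g(y)=\Theta(x,y)+\cR(x,y)
\]
over $\R^2$. Suppose that $(x,y)\notin[-R,R]^2$. If $|x-y|\ge D$ or $|x|\ge h^{-\kappa}$, this expression is at most zero, by (G3) and (S3). If not, then $R-D\le|x|\le h^{-\kappa}$, and the expression is at most $\epsilon+1/2$, by (G2) and (S2). On the other hand, (G1) and (S1) allow us to apply Lemma \ref{l:plant}, so the maximum over $[-R,R]^2$ exceeds one. The endpoints therefore lie in $[-R,R]^2$, and the lemma shows that the normalized increment of $\widetilde\pi$ at time $t_i$ belongs to $U$.

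The restrictions of $\widetilde\pi$ to $[0,s_i]$ and $[s_i',1]$ are $\cL$-geodesics. By (G4), $\widetilde\pi=\pi$ on $[0,s_i-\tau]$ and on $[s_i'+\tau,1]$. The two landscapes agree on each of these intervals, so the increments of weight agree there too. If $|t_j-t_i|>2\tau$, then $[t_j,t_j+h]$ lies in one of the two intervals. Thus the normalized increment at $t_j$ is unchanged, and it lies outside $U$ because $\cL$ satisfies $\None$. This proves \eqref{e:switch}.

Finally, we average over $i$ and use \eqref{e:few}, \eqref{e:switch} and Lemma \ref{l:good}:
\[
\P(\None\cap\Reg)\le\frac1N\sum_{i=1}^N\Big(\P\big(\None\cap\Good(s_i)\big)+\P\big(\Reg\setminus\Good(s_i)\big)\Big)\le Ch^{\theta-\theta_1-3\kappa}+h^c.
\]
Since $\theta_1+3\kappa<\theta$, this gives \eqref{e:goal} and completes the proof of Proposition \ref{p:lower}. \qed

\end{document}
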